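\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\SN}{\mathbb S^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}

\begin{document}

\title[Overdetermined Radon transforms]{A short proof of $L^p-L^{p'}$ estimates for overdetermined Radon transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandolini, Greenleaf and Travaglini proved an $L^p-L^{p'}$ inequality for convolution with the rotations of a convex hypersurface or of a smooth $k$-surface. Their proof rests on the average decay of the Fourier transform of surface measure, whose difficult part concerns frequencies far from the normals. We show that this part is unnecessary: by positivity, those frequencies contribute only a small multiple of the norm being estimated. The resulting proof treats both cases at once and applies to all $C^1$ surfaces. We also prove their estimates for nonlinear and nontranslation-invariant families, without Fourier integral operators or analytic families.
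\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a theorem of Brandolini, Greenleaf and Travaglini \cite[Thms.~2 and 3]{BGT}, due for convex plane curves to Ricci and Travaglini \cite{RT}. Fix $1\le k\le n-1$, put
\[
p=\frac{2n-k}{n},\qquad q=p'=\frac{2n-k}{n-k},
\]
and write $\sigma_\theta$ for the image of a measure $\sigma$ under $\theta\in SO(n)$.

\begin{theorem}
Let $\sigma$ be either the surface measure of a compact convex hypersurface in $\R^n$ (so that $k=n-1$), or a smooth, compactly supported density on a smooth $k$-surface in $\R^n$. Then
\begin{equation}\label{main}
\Bigl(\int_{SO(n)}\int_{\R^n}|f*\sigma_\theta(x)|^q\,dx\,d\theta\Bigr)^{1/q}\lesssim\|f\|_p .
\end{equation}
\end{theorem}

The proof in \cite{RT,BGT} interpolates an analytic family of operators, whose $L^2$ bound comes from
\begin{equation}\label{decay}
\int_{\SN}|\widehat\sigma(\rho\omega)|^2\,d\omega\lesssim\rho^{-k}.
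\end{equation}
For convex hypersurfaces this is supplied by Brandolini, Hofmann and Iosevich \cite{BHI}. They cut the surface into nearly flat pieces and dispose of the directions $\omega$ near the normals in a few lines. The work lies in the remaining directions. These require graphs over a moving hyperplane, a discrete integration by parts, a second orthogonality argument, a maximal inequality and a bound for the variation of the normal. The obstacle is real. Iosevich, Merlo and Mourgoglou \cite{IMM} have shown that the analogue of \eqref{decay} for the indicator of a domain holds for $C^{1,1/4}$ boundaries, but can fail for $C^{1,\alpha}$ boundaries with $\alpha<1/4$, because of nearly tangent directions.

Our proof needs no decay in those directions. For a measure with slowly varying density on an $\e$-Lipschitz graph, the non-normal part of each dyadic piece is bounded \emph{pointwise} by $C\e$ times an average of translates of the measure itself. The best constant $N$ in \eqref{main} therefore satisfies $N\le C+\frac12N$.

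Convexity and smoothness then serve only to produce such graphs. Call a compact set $S\subset\R^n$ \emph{almost flat} if, for every $\e>0$, it is covered by finitely many rotated graphs of $\e$-Lipschitz maps $\R^k\to\R^{n-k}$. Compact convex hypersurfaces and compact subsets of $C^1$ $k$-surfaces are almost flat, so Thm.~1 is contained in

\begin{theorem}
Inequality \eqref{main} holds if $\sigma$ is $k$-dimensional Hausdorff measure on an almost flat set $S$.
\end{theorem}

The same argument allows nonlinear maps in place of rotations. Let $K\subset\R^m$ be compact, let $T_s(y)\in\R^n$ be smooth in $(s,y)$ near $K\times S$, and put $J(s,y)=D_yT_s(y)$.

\begin{theorem}
Let $S$ and $\sigma$ be as in Thm.~2. Suppose that, at each point of $K\times S$, the matrix $J$ is invertible and
\begin{equation}\label{span}
\xi^tJ,\ \xi^t\partial_{s_1}J,\ \dots,\ \xi^t\partial_{s_m}J\quad\text{span }\R^n\text{ for every }\xi\ne0 .
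\end{equation}
Then $\|f*(T_s)_*\sigma\|_{L^q(\R^n\times K)}\lesssim\|f\|_p$.
\end{theorem}

This contains \cite[Thm.~4]{BGT}, and removes the $C^2$ hypothesis imposed there on convex hypersurfaces when $n\ge3$.

Finally, we drop translation invariance. Let $\g:\R^M\times\R^k\to\R^n$ be smooth, with $D_t\g(w,t)$ injective, and let
\[
Rf(w)=\int f(\g(w,t))\chi(t)\,dt,\qquad \chi\in C_0^\infty(\R^k).
\]
In \cite{BGT}, $M=n+m$ and $w=(x,s)$. The canonical relation $\mathcal C$ consists of those $(w,\zeta;y,\eta)$ for which $(\zeta,-\eta)$ is a nonzero conormal at $(w,y)$ to the immersed manifold $\{(w,\g(w,t))\}$. Nondegeneracy of $\mathcal C$ includes the requirement that $\pi_R(w,\zeta;y,\eta)=(y,\eta)$ be a submersion, so the next statement gives \cite[Thm.~5]{BGT}.

\begin{theorem}
If $\pi_R:\mathcal C\to T^*\R^n$ is a submersion, then $R:L^p_{comp}(\R^n)\to L^q_{loc}(\R^M)$.
\end{theorem}

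In \cite{BGT} this is deduced from H\"ormander's $L^2$ theorem for Fourier integral operators \cite{H1}. Here a single Schur test takes the place of that theorem.

Several ingredients are borrowed. The estimate near the normals and the cutting of a convex surface according to its normals are from \cite{BHI}; see also \cite[Props.~1 and 4]{BGT}. Summing dyadic $L^p-L^q$ bounds by Littlewood--Paley theory is standard. Inverting a constant coefficient operator where it is elliptic and absorbing a small error is a classical device; the closest uses we know, for measures under a differential constraint, are \cite{DR,ADHRS}. What appears to be new is its use, together with positivity, to bypass \eqref{decay}. The proof of Thm.~4 is a direct application of the $TT^*$ method of \cite{H2}; compare \cite{GS} and, for hypersurfaces, \cite[Ch.~8]{SS}. We do not consider the mixed norm estimates for model surfaces in \cite[Thm.~6]{BGT}.

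Section 2 contains the whole proof of Thms.~1 and 2. Thm.~3 is proved in \S3 and Thm.~4 in \S4.

\section{Rigid motions of an almost flat surface}

Write $x=(x',x'')\in\R^k\times\R^{n-k}$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The parameter $\la$ ranges over $2^{\mathbb Z}$, and $\psi^\la(x)=\la^D\psi(\la x)$ for a function $\psi$ on $\R^D$. Note that
\[
1<p<2<q<\infty,\qquad (q-2)(n-k)=k .
\]
We use three textbook facts; see \cite[Thms.~1.3.4 and 6.1.2]{G} and \cite[Ch.~VIII]{St}.

\smallskip
\noindent(A) \emph{Riesz--Thorin.} A linear operator satisfies $\|T\|_{p\to q}^q\le\|T\|_{1\to\infty}^{q-2}\|T\|_{2\to2}^2$.

\smallskip
\noindent(B) \emph{Littlewood--Paley.} If $\widehat\psi\in C_0^\infty(\R^D\setminus0)$, then
\[
\sum_\la\|\psi^\la*f\|_p^2\lesssim\|f\|_p^2,\qquad
\Bigl\|\sum_\la\psi^\la*u_\la\Bigr\|_q^2\lesssim\sum_\la\|u_\la\|_q^2 .
\]
The first is the square function bound combined with Minkowski's inequality, and the second is its dual. By Minkowski's inequality, both persist with the same constants when the functions depend on further variables that are included in the norms.

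\smallskip
\noindent(C) \emph{Nonstationary phase.} Let $a$ range over a bounded subset of $C_0^\infty(\R^D)$ or $C^\infty(\SN)$. If $\Phi$ is real, and $|\nabla\Phi|\gtrsim L$ and $|\partial^\alpha\Phi|\lesssim_\alpha L$ ($|\alpha|\ge1$) on the support of $a$, then $|\int e^{i\Phi}a|\lesssim_\ell(1+L)^{-\ell}$ for every $\ell$.

\smallskip
The main step says that decay near the normals is enough.

\begin{proposition}
For each $\delta\in(0,1)$ there is $\e=\e(n,k,\delta)\in(0,\frac14]$ with the following property. Let $(\Omega,ds)$ be a finite measure space, and let $\g_s:\R^k\to\R^n$, $s\in\Omega$, be a measurable family such that $\g_s(t)-(t,0)$ is $\e$-Lipschitz in $t$. Let $\mu_s$ be the image of $e^{-|t|}dt$ under $\g_s$. If
\begin{equation}\label{normal}
\int_\Omega|\widehat{\mu_s}(\xi)|^2\,ds\lesssim|\xi|^{-k}\qquad\text{for }|\xi'|\le\delta|\xi|,
\end{equation}
then $\|f*\mu_s\|_{L^q(\R^n\times\Omega)}\lesssim\|f\|_p$.
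\end{proposition}

\begin{proof}
For a family $h=(h_s)$ of measures or functions of bounded total mass, let $N(h)\in[0,\infty]$ be the norm of $f\mapsto f*h_s$ from $L^p(\R^n)$ to $L^q(\R^n\times\Omega)$. Clearly
\begin{equation}\label{pos}
N(h)\le N(\widetilde h)\ \text{ if }|h_s|\le\widetilde h_s,\qquad N(G*h)\le\|G\|_1N(h).
\end{equation}
By (A) and Plancherel's theorem,
\begin{equation}\label{RT}
N(h)^q\le\sup_s\|h_s\|_\infty^{q-2}\ \sup_\xi\int_\Omega|\widehat{h_s}(\xi)|^2\,ds .
\end{equation}
Fix $\psi$ with $\widehat\psi$ smooth, supported in $\frac12\le|\xi|\le2$, and $\sum_\la\widehat\psi(\xi/\la)^3=1$ for $\xi\ne0$. For Schwartz $f$ we have $f*h_s=\sum_\la\psi^\la*(\psi^\la*f)*(\psi^\la*h_s)$, so the two inequalities in (B) give
\begin{equation}\label{LP}
N(h)\le C_0\sup_\la N(\psi^\la*h),\qquad C_0=C_0(n,k).
\end{equation}

Take $b\in C_0^\infty(\R^k)$, equal to $1$ near $0$ and supported in $|\xi'|\le\delta/2$. Define Schwartz functions $V,H_1,\dots,H_k$ by $\widehat V=b(\xi')\widehat\psi$ and $\widehat{H_j}=-i\xi_j|\xi'|^{-2}(\widehat\psi-\widehat V)$. Then
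\[
\psi=V+\sum_{j=1}^k\partial_jH_j .
\]

\emph{The normal part.} Since $|\g_s(t)-\g_s(u)|\ge\frac12|t-u|$, every ball of radius $r$ has $\mu_s$-measure $O(r^k)$. Hence $\|V^\la*\mu_s\|_\infty\lesssim\la^{n-k}$. Also, \eqref{normal} applies on the support of $\widehat V(\cdot/\la)$. By \eqref{RT},
\begin{equation}\label{V}
N(V^\la*\mu)^q\lesssim\la^{(n-k)(q-2)-k}=1 .
\end{equation}

\emph{The remaining part.} For $j\le k$ and almost every $t$ we have $\partial_{t_j}\g_s(t)=e_j+v$, where $e_j$ is the $j$th basis vector and $|v|\le\e$. By the chain rule,
\[
(\partial_jH_j)^\la(x-\g_s(t))=-\la^{-1}\partial_{t_j}\bigl[H_j^\la(x-\g_s(t))\bigr]-v\cdot(\nabla H_j)^\la(x-\g_s(t)).
\]
Integrate against $e^{-|t|}dt$, and integrate by parts in the first term, using $|\partial_{t_j}e^{-|t|}|\le e^{-|t|}$. Summing in $j$, we find that for $\la\ge1/\e$,
\begin{equation}\label{key}
|(\psi-V)^\la*\mu_s|\le\e\,G^\la*\mu_s,\qquad G=\sum_{j=1}^k\bigl(|H_j|+|\nabla H_j|\bigr).
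\end{equation}
The function $G$ depends only on $n,k,\delta$. We choose $\e\le\frac14$ so that $C_0\e\|G\|_1\le\frac12$.

\emph{Absorption.} Let $h=\eta*\mu$, where $0\le\eta\in C_0^\infty(\R^n)$ and $\int\eta=1$. Then $N(h)<\infty$ by \eqref{RT}. Convolving \eqref{key} with $\eta$ and using \eqref{pos} and \eqref{V}, we obtain
\[
N(\psi^\la*h)\le C_1+\e\|G\|_1N(h)
\]
for $\la\ge1/\e$, with $C_1$ independent of $\la$ and $\eta$. After enlarging $C_1$ this also holds for $\la<1/\e$, because both factors in \eqref{RT} are then bounded for $\psi^\la*h$. Now \eqref{LP} gives
\[
N(h)\le C_0C_1+\tfrac12N(h),
\]
so $N(h)\le2C_0C_1$. Letting $\eta$ run through an approximate identity and applying Fatou's lemma, we get $N(\mu)\le2C_0C_1$.
\end{proof}

\begin{proof}[Proof of Thm.~2]
Take $\e$ from Prop.~1 with $\delta=\frac14$. By positivity and the invariance of Haar measure, we may suppose that $S$ lies on one graph $\g(t)=(t,\phi(t))$, where $\phi$ is $\frac\e3$-Lipschitz. As $S$ is bounded, $\sigma\lesssim\mu:=\g_*(e^{-|t|}dt)$. Let $\Omega=\{\theta\in SO(n):\|\theta-I\|\le\frac\e3\}$. Finitely many sets $\theta_0\Omega$ cover $SO(n)$, and $f*\mu_{\theta_0\theta}(\theta_0x)=(f\circ\theta_0)*\mu_\theta(x)$, so it suffices to integrate over $\Omega$.

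The maps $\g_\theta=\theta\g$, $\theta\in\Omega$, satisfy the Lipschitz condition of Prop.~1, and only \eqref{normal} remains. Let $\rho=|\xi|$ and $|\xi'|\le\rho/4$. For $\theta\in\Omega$ the unit vector $\omega=\theta^{-1}\xi/\rho$ has $|\omega'|\le\frac13$. Choose $0\le a\in C^\infty(\SN)$, equal to $1$ for $|\omega'|\le\frac13$ and to $0$ for $|\omega'|\ge\frac12$. With $z=\g(t)-\g(u)$,
\begin{align*}
\int_\Omega|\widehat{\mu_\theta}(\xi)|^2\,d\theta
&\lesssim\int_{\SN}|\widehat\mu(\rho\omega)|^2a(\omega)\,d\omega\\
&=\iint\Bigl(\int_{\SN}e^{-i\rho\omega\cdot z}a(\omega)\,d\omega\Bigr)e^{-|t|-|u|}\,du\,dt .
\end{align*}
On the support of $a$ we have $|\omega\cdot z|\le\frac12|z'|+|z''|\le\frac23|z|$. The spherical gradient $z-(\omega\cdot z)\omega$ of $\omega\cdot z$ thus has length at least $|z|/3$. By (C), the last expression is at most a constant times
\begin{equation}\label{TT}
\iint(1+\rho|t-u|)^{-n}e^{-|t|}\,du\,dt\lesssim\rho^{-k},
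\end{equation}
which proves \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Thm.~1]
We check that the surfaces are almost flat. A real Lipschitz function on a subset of $\R^k$ extends to $\R^k$ with the same constant, so graphs over subsets are enough. A compact subset of a $C^1$ surface is covered by finitely many small patches, each a graph of small slope over a tangent plane. A bounded density is harmless, by positivity.

If $S$ is a convex hypersurface, let $e$ run over a finite $\e$-net in $\SN$, where $\e\le\frac12$. Let $S_e$ be the set of $x\in S$ at which some supporting hyperplane has an outer unit normal $\nu$ with $|\nu-e|\le\e$. These sets cover $S$. For $x,y\in S_e$, the inequality $(y-x)\cdot\nu\le0$ gives $(y-x)\cdot e\le\e|y-x|$. Exchanging $x$ and $y$ yields $|(y-x)\cdot e|\le\e|y-x|$. Thus $S_e$ is a $2\e$-Lipschitz graph over a subset of $e^\perp$.
\end{proof}

\section{Nonlinear deformations of an almost flat surface}

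Thm.~3 also follows from Prop.~1. Only the verification of \eqref{normal} changes.

\begin{proof}[Proof of Thm.~3]
By compactness and positivity we may work near one point of $K\times S$, which we take to be $(0,0)$. Composing $T_s$ with a fixed invertible linear map affects neither \eqref{span} nor the conclusion, so we assume $J(0,0)=I$. By \eqref{span}, the quantities $\xi\cdot z$ and $\nabla_s(\xi\cdot Jz)(0,0)$ never vanish together for unit vectors $\xi,z$. Hence there is $\delta\in(0,1)$ such that
\begin{equation}\label{trans}
|\nabla_s(\xi\cdot Jz)(0,0)|\ge2\delta|\xi||z|\qquad\text{whenever }|\xi\cdot z|\le2\delta|\xi||z| .
\end{equation}
Take $\e$ from Prop.~1 for this $\delta$, and cover $S$ by finitely many graphs of Lipschitz constant $\min(\e/3,\delta)$. It suffices to treat one. Rotating source and target together preserves $J(0,0)=I$ and \eqref{trans}, so we may write it as $\g(t)=(t,\phi(t))$.

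Let $\pi$ be the nearest point projection of $\R^n$ onto the ball $|y|\le r$, with $r$ small. Put
\[
E_s(y)=T_s(y)-J(s,0)y,\qquad \g_s(t)=J(s,0)\g(t)+E_s(\pi(\g(t))).
\]
Then $\g_s(t)=T_s(\g(t))$ when $|\g(t)|\le r$. The map $\pi$ is $1$-Lipschitz, and $D_y\partial_s^\alpha E_s=O_\alpha(r)$ on the ball. So for $|s|\le2r$ and $z=\g(t)-\g(u)$,
\begin{equation}\label{taylor}
\partial_s^\alpha\bigl(\g_s(t)-\g_s(u)\bigr)=\partial_s^\alpha J(0,0)z+O_\alpha(r|z|).
\end{equation}
For small $r$, the case $\alpha=0$ shows that $\g_s(t)-(t,0)$ is $\e$-Lipschitz.

If $|\xi'|\le\delta|\xi|$, then $|\xi\cdot z|\le2\delta|\xi||z|$. By \eqref{trans} and \eqref{taylor}, for small $r$ the phase $\xi\cdot(\g_s(t)-\g_s(u))$ has $s$-gradient of length at least $\delta|\xi||z|$, and all its $s$-derivatives are $O(|\xi||z|)$. Let $a(s)\ge0$ be smooth, equal to $1$ on $\Omega=\{|s|\le r\}$ and supported in $|s|<2r$. Expanding the square and using (C), we bound $\int|\widehat{\mu_s}(\xi)|^2a(s)\,ds$ by \eqref{TT}, with $\rho=|\xi|$. Thus Prop.~1 applies. A constant multiple of $\mu_s$ dominates the image under $T_s$ of the part of $\sigma$ lying on this graph and in $|y|\le r$, and the theorem follows.
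\end{proof}

\section{Families without translation invariance}

Here the surfaces are smooth, and (A), (B), (C) can be applied directly.

\begin{proposition}
Let $W\subset\R^M$ and $B\subset\R^k$ be closed balls, let $\phi:W\times B\to\R^{n-k}$ be smooth, and let $a\in C_0^\infty$ be supported in $W\times B$. Suppose that
\begin{equation}\label{grad}
\bigl|\nabla_w\bigl(\tau\cdot\phi(w,t)-\kappa\cdot\phi(w,u)\bigr)\bigr|\gtrsim|\tau-\kappa|+|\tau||t-u|
\end{equation}
for $w\in W$, $t,u\in B$ and $\tau,\kappa\in\R^{n-k}$. Then $Af(w)=\int f(t,\phi(w,t))a(w,t)\,dt$ satisfies $\|Af\|_q\lesssim\|f\|_p+\|f\|_1$ for $f\in C_0^\infty(\R^n)$.
\end{proposition}

\begin{proof}
Now take $\psi$ on $\R^{n-k}$, with $\widehat\psi$ smooth, supported in $\frac12\le|\tau|\le2$, and $\sum_\la\widehat\psi(\tau/\la)^2=1$ for $\tau\neq0$. Let $P_\la$ be convolution with $\psi^\la$ in the last $n-k$ variables, and let $A_\la=AP_\la$. The kernel of $A_\la$ is $a(w,y')\psi^\la(\phi(w,y')-y'')$, so $\|A_\la\|_{1\to\infty}\lesssim\la^{n-k}$. If $\widetilde f$ is the Fourier transform of $f$ in the same variables, then
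\begin{equation}\label{rep}
A_\la f(w)=(2\pi)^{k-n}\iint e^{i\tau\cdot\phi(w,t)}a(w,t)\widehat\psi(\tau/\la)\widetilde f(t,\tau)\,d\tau\,dt .
\end{equation}
Expand $\|A_\la f\|_2^2$ and integrate first in $w$. The phase is
\begin{equation}\label{phase}
\tau\cdot\phi(w,t)-\kappa\cdot\phi(w,u)=(\tau-\kappa)\cdot\phi(w,u)+\tau\cdot\bigl(\phi(w,t)-\phi(w,u)\bigr),
\end{equation}
and its $w$-derivatives are $O(|\tau-\kappa|+|\tau||t-u|)$. By \eqref{grad}, (C), Schur's test and Plancherel's theorem,
\[
\|A_\la f\|_2^2\lesssim\int\frac{|\widetilde f(t,\tau)|\,|\widetilde f(u,\kappa)|}{(1+|\tau-\kappa|+\la|t-u|)^{n+1}}\,dt\,d\tau\,du\,d\kappa\lesssim\la^{-k}\|f\|_2^2 .
\]
Hence $\|A_\la\|_{p\to q}\lesssim1$, by (A).

It remains to sum over $\la\ge1$. Taking $\kappa=0$ and $u=t$ in \eqref{grad} shows that $|\nabla_w(\tau\cdot\phi)|\approx|\tau|$. So, for a large constant $C$, \eqref{rep} and (C) give
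\[
|\widehat{A_\la f}(\zeta)|\lesssim_\ell(\la+|\zeta|)^{-\ell}\|f\|_1\qquad\text{unless }\la/C\le|\zeta|\le C\la .
\]
Choose $\widehat\varphi\in C_0^\infty(\R^M\setminus0)$ equal to $1$ for $1/C\le|\zeta|\le C$. By the Hausdorff--Young inequality, $\|A_\la f-\varphi^\la*A_\la f\|_q\lesssim\la^{-1}\|f\|_1$. Write $Af=AP_0f+\sum_{\la\ge1}A_\la P_\la f$, where $P_0$ is convolution with a Schwartz function in the last $n-k$ variables. The first term is supported in $W$ and is $O(\|f\|_1)$. Since $\|P_\la f\|_1\lesssim\|f\|_1$, (B) yields
\begin{align*}
\|Af\|_q&\lesssim\|f\|_1+\Bigl\|\sum_{\la\ge1}\varphi^\la*A_\la P_\la f\Bigr\|_q\\
&\lesssim\|f\|_1+\Bigl(\sum_\la\|P_\la f\|_p^2\Bigr)^{1/2}\lesssim\|f\|_1+\|f\|_p .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Thm.~4]
Near a given point $(w,t)$, after permuting the coordinates of $\R^n$, we can use the first $k$ components of $\g$ as the parameter $t$. A partition of unity then reduces $R$, for $w$ in a compact set, to finitely many operators $A$ as in Prop.~2. In each, $W\times B$ is as small a neighborhood of a point $(w_0,t_0)$ as we wish. For $f$ supported in a fixed compact set, $\|f\|_1\lesssim\|f\|_p$. By density it therefore suffices to verify \eqref{grad}.

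In these coordinates $\mathcal C$ is parametrized by $(w,t,\tau)$ with $\tau\ne0$, and
\[
\pi_R(w,t,\tau)=\bigl(t,\ \phi(w,t);\ -\nabla_t(\tau\cdot\phi)(w,t),\ \tau\bigr).
\]
This is a submersion exactly when $w\mapsto(\phi,\nabla_t(\tau\cdot\phi))$ has rank $n$, that is, when the transpose of its differential is injective. By homogeneity and the compactness of the sphere $|\tau|=1$, there is $c>0$ such that
\[
\bigl|\nabla_w\bigl(\beta\cdot\phi+\tau\cdot(D_t\phi)v\bigr)(w_0,t_0)\bigr|\ge2c\,(|\beta|+|\tau||v|)
\]
for all $\beta,\tau\in\R^{n-k}$ and $v\in\R^k$. Put $\beta=\tau-\kappa$ and $v=t-u$. If $W$ and $B$ are small, the $w$-gradient of \eqref{phase} differs from the vector on the left by at most $c(|\beta|+|\tau||v|)$. This proves \eqref{grad}.
\end{proof}

\end{document}
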